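\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\Tr}{{\rm Tr}}
\begin{document}

\title{On the class of interactions for which rotating bosons have center-of-mass ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which pair forces the center-of-mass state of Wilkin, Gunn and Smith is the exact ground state of many weakly interacting bosons rotating in a harmonic trap. The potential is predominantly attractive, but may have any shape. This state is the non-degenerate ground state at every angular momentum $L$, for all atom numbers $N$ above a finite $N_c$, if and only if two one-body conditions hold: every multipole excitation of the Gaussian condensate costs energy, and only Gaussians minimize the Hartree energy. We also obtain the large-$N$ gap and, when the conditions fail, the range of $L$ in which the state survives. The earlier two-body conditions are not necessary: the two-body threshold can be exceeded by an arbitrarily large factor. The number $N_c$ can be arbitrarily large.

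\medskip\noindent PACS numbers: 03.75.Lm, 03.65.Fd, 05.30.Jp
\end{abstract}
\maketitle

Wilkin, Gunn and Smith \cite{WGS} found that $N$ bosons with a weak contact attraction in a 2d isotropic trap ($\omega=1$) put all their angular momentum $L$ into the center of mass. The lowest state is
\begin{equation}\label{PSI}
\Psi_L=\Big(\sum_{i=1}^N z_i\Big)^L e^{-\sum_i|z_i|^2/2},\qquad z_i=x_i+iy_i .
\end{equation}
Hussein and Vorov \cite{HV} extended this, by the Perron-Frobenius theorem, to potentials $V(r)$ with negative two-body matrix elements. The widest condition known to us is that of Vorov, Hussein and Van Isacker \cite{VHV}: $v_m\ge v_0$ for all even $m$, where
\begin{equation}\label{VM}
v_m=\frac1{m!}\int_0^\infty dt\,t^me^{-t}\,V(\sqrt{2t})
\end{equation}
are the pseudopotentials \cite{HAL}. They left open what happens outside their classes of interactions (the region marked ``?'' in their Fig.~3). Both conditions make (\ref{PSI}) a ground state already for two atoms. Here we find the condition that is necessary and sufficient for many atoms, and show that it admits many more forces.

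As in Refs.~\cite{WGS,HV,VHV}, we work in the weak coupling limit. The atoms then occupy the orbitals $|n\rangle=z^ne^{-|z|^2/2}/\sqrt{\pi n!}$, with $\hat n=\hat a^\dagger\hat a$ and $\hat n|n\rangle=n|n\rangle$. Let $P_m$ project a pair onto relative angular momentum $\hat m=m$. Only even $m$ occur for bosons, and all sums over $m$ below are over even values. Measured from the energy of (\ref{PSI}), the Hamiltonian is
\begin{equation}
H=\sum_{i<j}W_{ij},\qquad W=\sum_m w_mP_m,\qquad w_m=v_m-v_0 .
\end{equation}
Contact attraction corresponds to $W=Q\equiv\sum_{m\ge2}P_m$. At given $L$, its Hamiltonian $H_Q\ge0$ vanishes only on $\Psi_L$. We assume that the $v_m$ are finite and that
\begin{equation}\label{LIM}
w_m\to w_\infty\in(0,\infty]\qquad(m\to\infty).
\end{equation}
If $V$ vanishes at infinity, this says only that $v_0<0$.

For an orbital $u$, put $p_m(u)=\|P_m(u\otimes u)\|^2$. The Hartree energy and the multipole energies are
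\begin{equation}
\E(u)=\sum_m w_mp_m(u),\qquad
\epsilon_n=\langle\sigma_n,W\sigma_n\rangle=2^{1-n}\sum_m\binom nm w_m ,
\end{equation}
where $\sigma_n=(|0\rangle|n\rangle+|n\rangle|0\rangle)/\sqrt2$ and $n\ge2$. For contact forces, the $\epsilon_n$ describe Mottelson's modes \cite{MOT}. We call Gaussians the multiples of $T_\alpha|0\rangle$, where $T_\alpha=e^{\alpha\hat a^\dagger-\bar\alpha\hat a}$. Each $p_m$ is invariant under $T_\alpha$, and $\E$ vanishes on Gaussians. The functional $\E_Q$ of the contact force vanishes only on them. The two conditions are

{\bf (A)} $\epsilon_n>0$ for every $n\ge2$;

{\bf (B)} $\E(u)>0$ for every non-Gaussian $u$.

\noindent Since $\epsilon_n\to w_\infty$, condition {\bf (A)} gives $0<\epsilon_*\equiv\inf_n\epsilon_n\le w_\infty$.

Let $L_c(N)$ be the smallest $L$ at which $\Psi_L$ is not the non-degenerate ground state, with $L_c=\infty$ if there is none. Multiplication by $\sum z_i$ commutes with $H$, so the failure persists at all larger $L$. Let $\Delta_N$ be the infimum of $\langle H\rangle$ over all $L$ and all normalized states orthogonal to $\Psi_L$. Finally, let
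\[
\ell_c=\inf\{\langle u,\hat nu\rangle:\ \|u\|=1,\ u\ \hbox{non-Gaussian},\ \E(u)\le0\}\in[0,\infty].
\]

\medskip\noindent{\bf Theorem.} {\it Assume (\ref{LIM}).

{\bf (I)} If {\bf (A)} fails, with $\epsilon_n\le0$, then $L_c(N)\le n$ for every $N\ge2$.

{\bf (II)} If {\bf (A)} holds and {\bf (B)} fails, then $L_c(N)$ is finite for every $N\ge2$, and $\liminf_N L_c(N)/N\ge\ell_c>0$. If $w_\infty<\infty$, then $L_c(N)/N\to\ell_c$.

{\bf (III)} If {\bf (A)} and {\bf (B)} hold, there is a finite $N_c$ such that $L_c(N)=\infty$ exactly when $N\ge N_c$. Moreover, $\Delta_N/N\to\epsilon_*$.}
\medskip

General mean-field theorems give energies up to an additive error \cite{LNR}. The Bogoliubov spectrum was derived for a unique Hartree minimizer in Ref.~\cite{LNSS}, and the ground-state correction for translation-invariant gases in Ref.~\cite{BS}. We need the exact sign of $H$, uniformly in $L$, so the error must vanish on all the states (\ref{PSI}). Our main tool is such a bound. Let $w_m$ be any bounded sequence with $w_0=0$, and put $b=\sup|w_m|$ and $\Lambda=\sup_m m\max(-w_m,0)$. If $\E(u)\ge0$ for all $u$, then
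\begin{equation}\label{REL}
H\ge-\Big(\frac{24b}{\sqrt K}+\frac{640\,bK^2}{N}+\frac{2\Lambda}{K}\Big)H_Q
\end{equation}
for every integer $K$ with $2\le K\le N/4$. Passing from a positive Hermitian form to a positive operator on high symmetric powers is the idea of the theorems of Quillen and of Catlin and D'Angelo \cite{QCD}. Those theorems concern strictly positive forms in finitely many variables, whereas $\E$ has infinitely many variables and a non-compact set of zeros.

We begin with necessity. Let $\Phi_n$ be the normalized state with one atom in $|n\rangle$ and the others in $|0\rangle$. Its energy is $(N-1)\epsilon_n$, and its squared overlap with the normalized $\Psi_n$ is $N^{1-n}<1$. This proves {\bf (I)}. Under {\bf (A)}, it also gives
\begin{equation}\label{UP}
\Delta_N\le\inf_n\frac{(N-1)\epsilon_n}{1-N^{1-n}}\le N\epsilon_* .
\end{equation}
If $L_c(N)=\infty$, then $\binom N2\E(u)=\langle u^{\otimes N},Hu^{\otimes N}\rangle\ge0$ for normalized $u$. Equality forces $Q(u\otimes u)=0$, so {\bf (B)} holds. This proves the finiteness in {\bf (II)}. Also, $L_c(N)=\infty$ implies $L_c(N')=\infty$ for $N'>N$. Indeed, the $N'$-atom Hamiltonian is a positive multiple of the sum of the non-negative Hamiltonians of all $N$-atom subsets, and zero energy forces $Q_{12}\Psi=0$.

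The rest of the proof has six steps. The first three establish (\ref{REL}); in them $w_m$ is any bounded sequence with $w_0=0$.

{\bf 1.} We use some of the atoms as a reference frame for the others. For a set $S$ of atoms, let $\Pi_S$ project onto the states whose holomorphic factor depends on the $z_i$, $i\in S$, only through their sum. For a normalized symmetric state $\Psi$, define
\[
f_j=\langle\Pi_S\rangle\quad(|S|=j),\qquad g_j=f_j-f_{j+1}\ge0 .
\]
Thus $f_1=1$ and $g_1=\langle Q_{12}\rangle$. We compare overlapping projectors, in the spirit of the treatment of the Kac model in Ref.~\cite{CCL}.

Let $S$ consist of $k$ atoms other than $1$ and $2$. On the range of $\Pi_S$, the relative motion of $S\cup\{1,2\}$ has two orthonormal coordinates,
\[
x=\frac{z_1-z_2}{\sqrt2},\qquad
y=\sqrt{\frac{2k}{k+2}}\Big(\frac{z_1+z_2}2-\frac1k\sum_{i\in S}z_i\Big).
\]
The normalized coordinate of atom 1 relative to $S\cup\{2\}$, and that of atom 2 relative to $S\cup\{1\}$, are
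\[
e_{1,2}=\sqrt{1-\rho}\;y\pm\sqrt\rho\;x,\qquad\rho=\frac{k+2}{2(k+1)} .
\]
Their overlap is $\tau=1-2\rho=-1/(k+1)$, so the normalized powers $e_1^n$ and $e_2^n$ have overlap $\tau^n$. Let $\varphi_n$ be the unit vector along $e_1^n+e_2^n$.

Expand $\Pi_S\Psi$ by its degree in $(x,y)$. Degree one is absent. This is because the degree in the differences of the $k+2$ coordinates commutes with $\Pi_S$ and with their permutations, and no linear function of the differences is symmetric. Hence we have an orthogonal decomposition
\[
\Pi_S\Psi=\psi_0+\psi_1+\psi_2,\qquad\psi_1=\sum_{n\ge2}\varphi_n\otimes\eta_n .
\]
Here $\psi_0$ has degree zero, the $\eta_n$ depend on the remaining variables, and $\psi_2$ is orthogonal to all $\varphi_n$. Being even in $x$, $\psi_2$ is orthogonal to $e_1^n$ and $e_2^n$ separately. In degree $n$, the operator $\Pi_{S\cup\{2\}}$ projects onto $e_1^n$. Therefore
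\[
2g_{k+1}=\sum_{n\ge2}(1+\tau^n)\|\eta_n\|^2,\qquad g_k+g_{k+1}=\|\psi_1\|^2+\|\psi_2\|^2 .
\]
It follows that
\begin{equation}\label{G}
\|\psi_1\|^2\ge\frac{2g_{k+1}}{1+\tau^2},\qquad
g_{k+1}\le\frac{(k+1)^2+1}{(k+1)^2-1}\,g_k,\qquad
\|\psi_2\|^2\le g_k-g_{k+1}+2\tau^2g_{k+1}.
\end{equation}
Since $\prod_{j\ge2}(j^2+1)/(j^2-1)=\sinh\pi/\pi<4$, we have $g_j\le4g_1$ for all $j$. In particular, $\|\psi_1\|^2\le8g_1$.

Sum the last inequality of (\ref{G}) over $K\le k<2K$. The result is at most $4g_1+8g_1/K\le8g_1$, so some $k$ in this range has $\|\psi_2\|^2\le8g_1/K$. We fix this $k$, which depends only on $\Psi$ and $K$. The operator $W_{12}$ commutes with $\Pi_S$, conserves the degree and annihilates $\psi_0$. The terms containing $\psi_2$ are bounded by $b(2\|\psi_1\|\|\psi_2\|+\|\psi_2\|^2)$. With $\Psi'=(1-\Pi_S)\Psi$, we obtain
\begin{equation}\label{MASTER}
\langle W_{12}\rangle\ge\sum_{n\ge2}\epsilon_{n,k}\|\eta_n\|^2-\frac{24b}{\sqrt K}\,g_1+\langle\Psi',W_{12}\Psi'\rangle ,
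\end{equation}
where
\begin{equation}\label{ENK}
\epsilon_{n,k}=\frac2{1+\tau^n}\sum_m\binom nm\rho^m(1-\rho)^{n-m}w_m,\qquad
\|\Psi'\|^2=1-f_k\le4(k-1)g_1 .
\end{equation}
The vector $\Psi'$ is still symmetric in the $N-k$ atoms outside $S$, and its squared norm is of order $g_1$. An additive mean-field error for $\Psi'$ thus becomes a relative error for $\Psi$.

We note one property for later use. Suppose that $w_m$ equals a constant $a$ for large $m$. Then $\epsilon_{n,k}\to a$ as $n\to\infty$, uniformly in $k$, because $1/2<\rho\le3/4$. Hence
\begin{equation}\label{UNIF}
\sup_n|\epsilon_{n,k}-\epsilon_n|\to0\qquad(k\to\infty).
\end{equation}

{\bf 2.} Next we prove an additive bound. If $\E\ge0$ and $0<q<1$, then on symmetric states of $N'\ge2$ atoms
\begin{equation}\label{ABS}
\langle(q^{\hat m}W)_{12}\rangle\ge-\frac{40\,b}{(1-q)(N'-1)} .
\end{equation}
The proof combines coherent states \cite{LSY} with localization in Fock space \cite{LEW}. Put
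\[
\chi=q^{\hat n/4},\qquad\vartheta=\Tr\chi^2\le\frac2{1-q},\qquad W'=(\chi\otimes\chi)W(\chi\otimes\chi).
\]
The Hartree energy of $W'$ is $\E(\chi u)\ge0$. Let $\hat c_n^\dagger$ create an atom in $|n\rangle$. The anti-normally ordered operator $\sum W'_{n_1n_2,n_3n_4}\hat c_{n_3}\hat c_{n_4}\hat c^\dagger_{n_1}\hat c^\dagger_{n_2}$ is the integral of that Hartree energy against coherent-state projectors, so it is non-negative. (One first cuts off $\chi$ to finitely many orbitals and then removes the cutoff.) Normal ordering gives
\[
\sum_{i\ne j}W'_{ij}+4\sum_i(\Tr_2W')_i+2\Tr W'\ge0 .
\]
Here $\Tr_2W'\le b\vartheta$ and $\Tr W'\le b\vartheta^2$. We also have $\|W'\|\le b$. For any number $\nu$ of bosons, therefore,
\begin{equation}\label{NU}
\sum_{i\ne j}W'_{ij}\ge-b\min(\nu^2,\,4\vartheta\nu+2\vartheta^2)\ge-5b\vartheta\nu .
\end{equation}

For a symmetric $N'$-atom state $\Phi$ and a subset $J$ of the atoms, the vector $\prod_{i\in J}\chi_i\prod_{i\notin J}(1-\chi_i^2)^{1/2}\Phi$ is symmetric in $J$. Apply (\ref{NU}) to the atoms in $J$ and sum over all $J$. This gives
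\begin{equation}\label{LOC}
\sum_{i\ne j}q^{\hat n_i+\hat n_j}W_{ij}\ge-5b\vartheta\sum_i\chi_i^2 .
\end{equation}
Now translate all atoms and integrate, using $\int\frac{d^2\alpha}\pi T_\alpha BT_\alpha^\dagger=\Tr B$. A common translation leaves the relative mode of a pair fixed and shifts its center-of-mass mode by $\sqrt2\alpha$. Hence
\begin{equation}\label{AV}
\int\frac{d^2\alpha}\pi\,T_\alpha^{\otimes2}\,q^{\hat n_1+\hat n_2}P_m\,(T_\alpha^\dagger)^{\otimes2}=\frac{q^m}{2(1-q)}P_m .
\end{equation}
The right side of (\ref{LOC}) integrates to $-5b\vartheta^2N'$, and (\ref{ABS}) follows.

{\bf 3.} Let $\E\ge0$. Then all $\epsilon_n\ge0$, since
\begin{equation}\label{EXP}
\E(|0\rangle+\delta|n\rangle)=2\delta^2\epsilon_n+O(\delta^3).
\end{equation}
Apply (\ref{MASTER}) to $q^{\hat m}W$, with $q=(1-\rho)/\rho=k/(k+2)$. This choice removes the bias from the binomial weights in (\ref{ENK}). The coefficients in the first term become $(2-2\rho)^n\epsilon_n/(1+\tau^n)\ge0$. By (\ref{ABS}), the last term is at least
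\[
-\frac{20\,b(k+2)}{N-k-1}\,4(k-1)g_1\ge-\frac{640\,bK^2}N\,g_1 .
\]
Finally, $(1-q^m)w_m\ge-(1-q)\Lambda$, so that $W-q^{\hat m}W\ge-(2\Lambda/K)Q$. Adding the three errors proves (\ref{REL}).

{\bf 4.} We now show that {\bf (A)} and {\bf (B)} hold with a margin. Fix $0<a<w_\infty$. Define $w^{(j)}_m=w_m$ for $m\le j$ and $w_m^{(j)}=a$ for $m>j$, and mark the corresponding quantities by $(j)$. For $j$ at least some $j_0$, these sequences increase to $w$. We have $\epsilon_n^{(j)}=\epsilon_n$ for $n\le j$, while $\epsilon_n^{(j)}\ge\epsilon_n^{(j_0)}\to a$ as $n\to\infty$. Hence
\begin{equation}\label{TR}
\liminf_j\epsilon_*^{(j)}\ge\min(\epsilon_*,a).
\end{equation}

For normalized $u$, let $s(u)=1-\max_\alpha|\langle0|T_\alpha^\dagger|u\rangle|^2$. After a translation and a change of phase, $u=\sqrt{1-s}\,|0\rangle+\sqrt s\,h$ with $\|h\|=1$. The vector $h$ is orthogonal to $|0\rangle$ and, by maximality, to $|1\rangle$. Thus
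\begin{equation}\label{DEC}
u\otimes u=(1-s)|0\rangle|0\rangle+\sqrt{2s(1-s)}\;\sigma+s\,h\otimes h,\qquad\sigma=\sum_{n\ge2}\langle n|h\rangle\sigma_n .
\end{equation}
It follows that $\E_Q(u)\le2s$, and that $\E(u)\ge s\,[2(1-s)\epsilon_*-4b\sqrt s\,]$ for any bounded sequence. Apply this to one truncation with $\epsilon_*^{(j)}>0$, and use monotonicity in $j$. We find that {\bf (A)} alone gives $s_0,\gamma>0$ such that, for all large $j$,
\begin{equation}\label{LOCAL}
\E(u)\ge\E^{(j)}(u)\ge\gamma\,s(u)\qquad\hbox{if }s(u)\le s_0 .
\end{equation}

For $s\ge s_0$ we use {\bf (B)} and concentration-compactness \cite{LIONS}. The numbers $I_j=\inf_{\|u\|=1}\E^{(j)}(u)$ increase to a limit $I\le0$. Take normalized $u_j$ with $\limsup\E^{(j)}(u_j)\le I$. We claim that $I=0$ and that, after translations, a subsequence of $u_j$ converges to a Gaussian.

Equation (\ref{AV}) at $q=1/2$ gives, for any orbitals $u$ and $h$,
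\begin{equation}\label{CC}
\|P_m(u\otimes h)\|^2\le2^m\int\frac{d^2\alpha}\pi\,\|\kappa T_\alpha^\dagger u\|^2\,\|\kappa T_\alpha^\dagger h\|^2,\qquad\kappa=2^{-\hat n/2}.
\end{equation}
Here $\kappa$ is compact, and $\int\frac{d^2\alpha}\pi\|\kappa T_\alpha^\dagger u\|^2=2\|u\|^2$. Also,
\begin{equation}\label{FR}
\E^{(i)}(u)=a\|u\|^4+\sum_{m\le i}(w_m-a)p_m(u).
\end{equation}
Since $\E^{(j_0)}(u_j)\le a/2$ eventually, some $p_m(u_j)$ with $m\le j_0$ stays away from zero along a subsequence. By (\ref{CC}), we can translate the $u_j$ so that $\|\kappa u_j\|$ stays away from zero. A subsequence then has a weak limit $u\ne0$.

Put $h_j=u_j-u$ and $\nu=\|u\|^2$, so that $\|h_j\|^2\to1-\nu$. Dominated convergence in (\ref{CC}) gives $P_m(u\otimes h_j)\to0$. Since $h_j\otimes h_j$ tends weakly to zero, $p_m(u_j)=p_m(u)+p_m(h_j)+o(1)$. For fixed $i\ge j_0$, Eq.~(\ref{FR}) now yields
\[
I\ge\limsup_j\E^{(i)}(u_j)\ge\E^{(i)}(u)+I_i(1-\nu)^2+2a\nu(1-\nu).
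\]
Letting $i\to\infty$, we get
\[
I\,[1-(1-\nu)^2]\ge\E(u)+2a\nu(1-\nu).
\]
The left side is non-positive and, by {\bf (B)}, the right side is non-negative. Hence $I=0$, $\nu=1$ and $\E(u)=0$. So $u$ is a Gaussian and the convergence is strong, as claimed.

In particular, there is no sequence with $s(u_j)\ge s_0$ and $\E^{(j)}(u_j)\le1/j$. Together with (\ref{LOCAL}), this gives a constant $0<c\le a$ such that, for all large $j$ and all normalized $u$,
\begin{equation}\label{STAB}
\E(u)\ge\E^{(j)}(u)\ge2c\,s(u)\ge c\,\E_Q(u).
\end{equation}
For the contact force itself, such stability is known in greater generality \cite{FNT}.

{\bf 5.} To prove {\bf (III)}, apply (\ref{REL}) to $W^{(j)}-cQ$, for which $b$ and $\Lambda$ are finite. Taking first $K$ and then $N$ large, we obtain
\begin{equation}\label{POS}
H\ge H^{(j)}\ge\tfrac12c\,H_Q .
\end{equation}
So $L_c(N)=\infty$ for large $N$, and $N_c$ exists by the monotonicity in $N$ shown above. The argument is quantitative. If $|w_m|\le b$, $\E\ge c\,\E_Q$, and $w_m\ge c$ for $m>M$, then (\ref{REL}) gives
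\begin{equation}\label{NC}
N_c\le C\,[(b/c)^5+M^2(b/c)^3].
\end{equation}
Here and below, $C$ denotes absolute constants.

For the gap, fix a large $j$. Let $\Psi$ be a normalized state of angular momentum $L$, orthogonal to $\Psi_L$, with $\langle H^{(j)}\rangle\le N\epsilon_*$. Then $f_N=0$, and $g_1=O(1/N)$ by (\ref{POS}). Write $\delta_K$ for quantities that tend to zero as $K\to\infty$, independently of $N$ and $\Psi$. By (\ref{G}),
\[
1-O(K/N)\le f_{k+1}=\sum_{i=k+1}^{N-1}g_i\le N(1+\delta_K)\,g_{k+1}.
\]
Use (\ref{MASTER}) for $W^{(j)}$. For large $N$, its last term is non-negative, by (\ref{POS}) for $N-k$ atoms. With (\ref{G}) and (\ref{UNIF}), we find
\[
\langle H^{(j)}\rangle\ge N\,[\epsilon_*^{(j)}-\delta_K-O(K/N)].
\]
States with $\langle H^{(j)}\rangle>N\epsilon_*$ need no estimate. Let $N\to\infty$, then $K\to\infty$, then $j\to\infty$, and finally $a\to w_\infty$. By (\ref{TR}), $\liminf\Delta_N/N\ge\epsilon_*$. With (\ref{UP}), this completes {\bf (III)}.

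{\bf 6.} It remains to locate $L_c$ in case {\bf (II)}. Since $s(u)\le\langle u,\hat nu\rangle$, Eq.~(\ref{LOCAL}) gives $\ell_c\ge s_0>0$. Let $0<\ell<\ell'<\ell_c$. The set
\[
X=\{u:\ \|u\|=1,\ \langle u,\hat nu\rangle\le\ell'\}
\]
is compact. On its compact subset $s\ge s_0$, the continuous functions $\E^{(j)}$ increase to $\E>0$, so one of them has a positive minimum there. With (\ref{LOCAL}), we get $\E^{(j)}\ge c\,\E_Q$ on $X$, for some $j$ and some $0<c\le\epsilon_*^{(j)}$.

Apply (\ref{MASTER}) to $\widetilde W=W^{(j)}-cQ$, in a state with $L\le\ell N$. The multipole energies of $\widetilde W$ are non-negative. By (\ref{UNIF}), the first two terms are therefore at least $-\delta_Kg_1$. In $\Psi'$, the $N'=N-k$ atoms outside $S$ have total angular momentum at most $\ell'N'$, once $N$ is large.

For any sequence of normalized bosonic states with this last property and $N'\to\infty$, we claim that $\liminf\langle\widetilde W_{12}\rangle\ge0$. The bound on $\hat n$ makes all reduced density matrices converge in trace norm along a subsequence. By the quantum de Finetti theorem \cite{DF,LNR}, such limits have the form $\int|u^{\otimes p}\rangle\langle u^{\otimes p}|\,d\mu(u)$, with one probability measure $\mu$ on the unit sphere for all $p$. For $B=\min(\hat n,R)$, the moments of $\sum_iB_i/N'$ give $\int\langle u,Bu\rangle^pd\mu\le(\ell')^p$ for all $p$ and $R$. Hence $\mu$ is concentrated on $X$, which proves the claim.

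At fixed $K$, the last term of (\ref{MASTER}) is thus at least $-o(1)g_1$, uniformly in $\Psi$. So $H\ge\frac12cH_Q$ for $L\le\ell N$ and large $N$. This proves $\liminf L_c/N\ge\ell_c$.

For the opposite bound, let $w_\infty<\infty$. Take a normalized non-Gaussian $u$ with $\E(u)\le0$ and $\ell_u\equiv\langle u,\hat nu\rangle<\ell$. Suppose that $L_c(N)>\ell N$ for infinitely many $N$. For these $N$, we have $H\Theta\ge0$, where $\Theta$ projects onto $L\le\ell N$. By the law of large numbers, $\|(1-\Theta)u'^{\otimes N}\|\to0$ for every normalized $u'$ with $\ell_{u'}<\ell$. As $\|H\|\le b\binom N2$, every such $u'$ has $\E(u')\ge0$. Hence $\E(u)=0$, and the first variation of $\E$ vanishes at $u$. This means that $\xi=W(u\otimes u)$ lies in $u^\perp\otimes u^\perp$. With $\Phi=u^{\otimes N}$,
\[
H\Phi=\binom N2^{1/2}\Xi,\qquad
\Xi=\binom N2^{-1/2}\sum_{i<j}\xi_{ij}\otimes u^{\otimes(N-2)},\qquad\|\Xi\|=\|\xi\| .
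\]
If $\xi=0$, then $\Theta\Phi$ has zero energy below $L_c$, so $Q_{12}\Theta\Phi=0$. This gives $\E_Q(u)=0$, a contradiction.

If $\xi\ne0$, we use three estimates. First,
\[
\langle\Phi,H\Theta\Phi\rangle=-\langle(1-\Theta)\Phi,H\Phi\rangle=o(N).
\]
Second, the second-quantized $H$ has no terms with three or four operators of the mode $u$, and $\Xi$ has only two atoms outside that mode. Hence $\|H\Xi\|=O(N)$. Third, $\|\Theta\Xi\|$ stays away from zero. To see this, approximate $\xi$ by a symmetric $\xi'\in u^\perp\otimes u^\perp$ of finite mean angular momentum. The corresponding $\Xi'$ has $\|\Xi-\Xi'\|=\|\xi-\xi'\|$ and mean angular momentum $N\ell_u+O(1)$. Markov's inequality gives $\|\Theta\Xi'\|^2\ge(1-\ell_u/\ell-o(1))\|\xi'\|^2$, which suffices. The Schwarz inequality for $H\Theta\ge0$ now reads
\[
\binom N2\|\Theta\Xi\|^4=|\langle\Xi,H\Theta\Phi\rangle|^2
\le\langle\Phi,H\Theta\Phi\rangle\langle\Xi,H\Theta\Xi\rangle=o(N^2),
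\]
again a contradiction. Thus $\limsup L_c/N\le\ell_c$, and the theorem is proved.

We turn to particular interactions. For two atoms, the eigenvalues of $H$ are the $w_m$. Hence $N_c=2$ exactly when $w_m>0$ for all even $m\ge2$, and this implication does not need (\ref{LIM}). The class of Ref.~\cite{HV}, which includes contact, Gaussian, Coulomb and logarithmic attraction, belongs to this case.

The boundary of the two-body class is in general not a boundary for many atoms. Suppose that $w_2>0$ and all $w_m\ge0$. Then {\bf (A)} is immediate. Condition {\bf (B)} also holds: for $u=F(z)e^{-|z|^2/2}$, the equation $p_2(u)=0$ means $FF''=F'^2$, so $F$ is an exponential. By (\ref{STAB}) and (\ref{EXP}), both conditions survive any sufficiently small uniform change of the $w_m$ that respects (\ref{LIM}). So the $w_m$ with $m\ge4$ may become negative. For example, take a contact attraction together with an attractive ring,
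\[
V=-2\pi\delta^2(\vec r)-\lambda\,\delta(r^2/2-4),\qquad
w_m=1-\lambda e^{-4}\Big(\frac{4^m}{m!}-1\Big)\quad(m\ge2).
\]
At $\lambda=3e^4/29$, we have $w_4=0$, and all other $w_m$ with even $m\ge2$ are positive. On an interval of larger $\lambda$, the conditions of Refs.~\cite{HV,VHV} fail, but $N_c$ is finite.

The gain can be arbitrarily large. Let $v_0=-1$ and $v_M=-\lambda<0$ for one even $M\ge4$, and let all other $v_m$ vanish. The two-body condition is $\lambda\le1$. Since $\E=\E_Q-\lambda p_M$, Eqs.~(\ref{EXP}) and (\ref{STAB}) show that {\bf (A)} and {\bf (B)} hold together exactly when
\[
\lambda<\lambda_M\equiv\inf_u\E_Q(u)/p_M(u).
\]
By the preceding paragraph, $\lambda_M>1$. We claim that
\begin{equation}\label{GROW}
\lambda_M\ge M^{1/4}/C .
\end{equation}
Expanding $P_M$ in translations of the relative mode gives
\[
p_M(u)=\int\frac{d^2\beta}\pi\,e^{-|\beta|^2/2}{\cal L}_M(|\beta|^2)\,|\langle u,T_{\beta/\sqrt2}\,u\rangle|^2,
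\]
where ${\cal L}_M$ is the Laguerre polynomial. For normalized $u$, the last factor is at most 1 and has integral 2. The function $e^{-t/2}|{\cal L}_M(t)|$ is at most $C(Mt)^{-1/4}$ for $t\le1$, and at most $CM^{-1/4}$ for $t\ge1$ \cite{SZ}. Hence $p_M\le CM^{-1/4}$ for every normalized orbital. Apply this to $h$ in (\ref{DEC}), and use $\|P_M\sigma\|^2\le\max_n2^{1-n}\binom nM\le CM^{-1/2}$. The result is $p_M(u)\le CM^{-1/4}s(u)$. Equation (\ref{STAB}) for $W=Q$ gives $\E_Q\ge s/C$, and (\ref{GROW}) follows.

Smooth short-range potentials show the same effect. Let $\phi$ be a smooth probability density supported in $(0,\delta)$, and set $e^{-t}V(\sqrt{2t})=-\phi(t)-\lambda\,d^M\phi/dt^M$. Integration by parts in (\ref{VM}) reproduces the above $v_m$ with a uniform error $O(\delta)$. For $\lambda<\lambda_M$ and small $\delta$, conditions {\bf (A)} and {\bf (B)} are preserved.

In this model, $N_c\to\infty$ as $\lambda\uparrow\lambda_M$. Otherwise, $H\ge0$ would hold at $\lambda=\lambda_M$ for some fixed $N$. At that point {\bf (A)} or {\bf (B)} fails, so some $\Phi_n$, or some non-Gaussian $u^{\otimes N}$, has zero energy and is annihilated by $H$. Separating the components with zero, one and two atoms outside $|0\rangle$, or outside $u$, gives $W\sigma_n=0$ or $W(u\otimes u)=0$. Both are impossible: $w_m\ne0$ for all even $m\ge2$, so $W$ vanishes only on the range of $P_0$. Thus no test on a fixed number of atoms can replace the two conditions.

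Nor is the linear stability condition {\bf (A)} sufficient by itself. For $M=4$, it reads
\[
\lambda<\min_{n\ge4}\,(2^{n-1}-1)\Big/\binom n4=\frac95 .
\]
The orbital $|2\rangle$ has $p_0=p_4=3/8$, so it violates {\bf (B)} for $\lambda\ge5/3$. The range $5/3\le\lambda<9/5$ therefore realizes case {\bf (II)}, with $0<\ell_c\le2$.

In conclusion, for weak forces satisfying (\ref{LIM}), the states (\ref{PSI}) are the exact non-degenerate yrast states of a large cloud at every $L$ if and only if {\bf (A)} and {\bf (B)} hold. The absence of a single condensate at large $L$ found in Ref.~\cite{WGS} then holds throughout this class, since the wave functions are the same. Condition {\bf (B)} is a variational problem for one orbital, and has no closed form in general. We do not claim that the exponents in (\ref{NC}) and (\ref{GROW}) are optimal.

\end{document}
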